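# Ground-State Spin Glass Order in Two-Dimensional Quantum Heisenberg Models with a Weak Random Exchange Tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin glass long-range order is proved for ground states of frustrated, isotropic quantum Heisenberg models in two dimensions. The models are the ±J and site-random models with a weak Gaussian exchange added, which decays as $r^{-\alpha}$ with $2<\alpha<4$. For large spin the order exists at every concentration. For $S=1/2$ it exists near both pure limits, and at every concentration in site-random models of large finite range. A small shift of the added exchange gives an $S=1/2$ phase with spin glass order and exactly vanishing Néel and ferromagnetic order. The proof does not cover models without the added exchange.

---

Whether spin glass (SG) order survives quantum fluctuation in the two-dimensional Heisenberg model has been studied numerically for three decades. Nonomura and Ozeki [1] diagonalized $S=1/2$ clusters of up to 20 spins. They found evidence for SG order in the ferro-rich site-random model, and left the question open for the other two models they considered. After further work on small clusters [2], Viteritti *et al.* [3] treated $14\times14$ lattices variationally. They found an SG phase of the ±J model for $0.2\lesssim p\lesssim0.8$, supported by a $1/S$ expansion [3,4]. These conclusions rest on extrapolation in size, which is delicate: for the random-sign chain, two recent studies disagree [5,6].

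Rigorous results concern unfrustrated systems. Reflection positivity yields Néel order in uniform antiferromagnets [7,8], now including the $S=1/2$ square lattice [9]. Mishra and Senthilkumar [10] proved it for nearly uniform couplings in three dimensions, using a positive path representation. Random frustration destroys both kinds of positivity. We know of no earlier proof of SG order for a randomly frustrated isotropic quantum Heisenberg model in a finite dimension.

We consider spin $S$ on a square torus with $N=L^2$ sites, $L$ even, and

$$
\mathcal H=-\sum_{i<j}J_{ij}\,\vec S_i\cdot\vec S_j,\qquad J_{ij}=K_{ij}+\sigma_{ij}g_{ij},\qquad \sigma_{ij}=\lambda\Big(1+\frac{r_{ij}}R\Big)^{-\alpha}.\tag{1}
$$

Here $r_{ij}$ is the maximum-norm distance, $2<\alpha<4$, $R\ge1$ and $0<\lambda\le R^{-2}$. The $g_{ij}$ are independent standard Gaussian variables, and we call $\sigma_{ij}g_{ij}$ the tail. The background $K$ is independent of $g$ and satisfies $\sum_j|K_{ij}|\le10$.

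The three models of ref. [1] are nearest-neighbor backgrounds. In the ±J model, $K_{ij}=+1$ with probability $p$ and $-1$ otherwise. In the site-random models,

$$
K_{ij}=\tfrac12\{\epsilon(1-\omega_i\omega_j)+\omega_i+\omega_j\},\tag{2}
$$

where the independent variables $\omega_i=\pm1$ equal $+1$ with probability $c$. The case $\epsilon=+1$ is ferro-rich and $\epsilon=-1$ is antiferro-rich.

We have two aims: to bound the SG order parameter from below, and to separate it from conventional order. Define

$$
m_{\rm sg}^2=\frac1{N^2}\sum_{i,j}[\langle\vec S_i\cdot\vec S_j\rangle^2],\qquad
m(k)^2=\frac1{N^2}\sum_{i,j}\cos k\cdot(i-j)\,[\langle\vec S_i\cdot\vec S_j\rangle].\tag{3}
$$

Here $[\cdots]$ is the disorder average, and $\langle\cdots\rangle$ is the zero-temperature limit of the Gibbs state at fixed $L$. The Néel and ferromagnetic order parameters are $m_{\rm st}=m(\pi,\pi)$ and $m_{\rm f}=m(0)$. Put $\kappa^2=S(S+1)$. Constants denoted by $C$ never depend on $L$.

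**Theorem 1.** *Let $S=1/2$ and $\lambda=R^{-7/2}$, with $R$ a sufficiently large integer. Then $\liminf_{L\to\infty}m_{\rm sg}>0$ in each of the following cases.*

*(a) $K$ is any of the three models, and a bond has the minority sign with probability $q\le q_0/R^2$, where $q_0=q_0(\alpha)>0$. The lower limit is at least $0.14$ on the ferromagnetic side and $10^{-3}$ on the antiferromagnetic side.*

*(b) $K$ is either site-random model at any $c$, spread over range $R$. This means that (2), divided by $R^2$, couples all pairs on opposite sublattices with $r_{ij}\le R$. The lower limit is at least $0.01$.*

*(c) $K$ is any of the three models at any $p>0$ or $c>0$, plus a finite-range term $K^R$, constructed below, with $\sum_j|K^R_{ij}|\le\varepsilon_0$. Here $\varepsilon_0\in(0,1]$ is arbitrary, and the required $R$ depends on $\varepsilon_0$ and the concentration.*

*The same bounds hold if $-\sigma_{ij}/R$ is added to every coupling within a sublattice. With this shift, $m_{\rm st}\to0$ and $m_{\rm f}\to0$ as $L\to\infty$.*

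In case (a) one may take $R$ of order $q^{-1/2}$. The energy per site of the tail is then $O(q^{5/4})$, of smaller order than the density of frustrating bonds.

**Theorem 2.** *Let $R=1$. For every background, in particular for the three models at every concentration,*

$$
\liminf_{L\to\infty}\frac{m_{\rm sg}}{S(S+1)}\ge\frac1{\sqrt3}-C(\alpha)\min(S,\lambda S^2)^{-1/40}.\tag{4}
$$

*For the ±J model with $1/4\le p\le3/4$ and fixed $\lambda$, one also has $\limsup_L\max_k m(k)/S\to0$ as $S\to\infty$.*

The value $1/\sqrt3$ is that of frozen classical spins with isotropically distributed directions. A tail of strength $\lambda=C'/S^2$, with $C'$ large, already suffices for order.

**Theorem 3.** *Let $R=1$, $\alpha<3$ and $L=2^j\ell$. Let $m_{\rm sg}(\ell)$ be defined by (3) with the sum restricted to an $\ell\times\ell$ square of the torus and $N$ replaced by $\ell^2$. For the three models at any concentration and any $S$,*

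$$
m_{\rm sg}\ge\frac{m_{\rm sg}(\ell)^2}{\sqrt3\,\kappa^2}-C(\alpha,\lambda,S)\,\ell^{-\gamma},\qquad\gamma=\gamma(\alpha)>0.\tag{5}
$$

Thus sufficient order at a single scale implies long-range order.

The tail does not produce order at positive temperature. For finite-range $K$, the Mermin–Wagner argument applies as it does for classical long-range spin glasses [11]. Take $f_l=\max\{0,1-\log(1+r_{il})/\log(1+r_{ij})\}$. Bogoliubov's inequality for $\sum_lf_lS^z_l$ and $S_i^xS_j^y-S_i^yS_j^x$, followed by integration by parts in $g$, gives

$$
[\langle\vec S_i\cdot\vec S_j\rangle_\beta^2]\le C\beta\sum_{l,l'}(f_l-f_{l'})^2\big([|K_{ll'}|]+\beta\sigma_{ll'}^2\big)\le\frac{C_\beta}{\log(1+r_{ij})},
$$

because $\sum_j\sigma_{ij}^2r_{ij}^2$ is bounded. Hence $m_{\rm sg}\to0$ at every positive temperature.

Our method follows the three largest eigenvalues of the correlation matrix through a hierarchy of blocks, in the spirit of Dyson [12]. It does not require knowledge of the frozen pattern. Susceptibilities are bounded by Gaussian integration by parts, a standard tool in spin glass theory [13]. They are converted into fluctuation bounds by a double commutator, as in refs. [7,14].

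Put $\vec s_i=\vec S_i/\kappa$ and measure energies in units of $\kappa^2$. The matrix $G_{ij}=\langle\vec s_i\cdot\vec s_j\rangle$ is real and positive semidefinite, with unit diagonal. Let $W(A)$ be the sum of the three largest eigenvalues of a positive semidefinite matrix $A$, or its trace in dimension below three. With $\|\cdot\|_2$ the Hilbert–Schmidt norm,

$$
|W(A)-W(A')|\le\sqrt3\,\|A-A'\|_2,\qquad m_{\rm sg}\ge\frac{\kappa^2}{\sqrt3\,N}[W(G)].\tag{6}
$$

We use the measurement of each spin in coherent states [15]. If $\vec\Omega_i$ is the observed unit vector, put $\vec z_i=(S+1)\vec\Omega_i/\kappa$. The isometry $U$ that implements the measurement obeys $U^*\vec z_iU=\vec s_i$, and $|\vec z_i|^2=1+1/S$. It follows that $\|z_i^\mu U-Us_i^\mu\|\le S^{-1/2}$ for each component. The mean of a product of at most four components of the $\vec z_i$ therefore differs from the quantum expectation by at most $CS^{-1/2}$. The two are equal when the sites are distinct.

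Two consequences will be needed. Let $\Phi(A)$ be the maximum of $\sum_{i<j}A_{ij}\vec\Omega_i\cdot\vec\Omega_j$ over unit vectors. Coherent trial states and the measurement give

$$
\tfrac S{S+1}\Phi(A)\le\max{\rm spec}\sum_{i<j}A_{ij}\vec s_i\cdot\vec s_j\le\tfrac{S+1}S\Phi(A).\tag{7}
$$

Moreover, $\Phi(A)$ is at most three times the maximum over the $2^N$ Ising configurations. The Gaussian union bound then gives, for deterministic symmetric $A$,

$$
\Big[\big\|\sum_{i<j}A_{ij}g_{ij}\,\vec s_i\cdot\vec s_j\big\|\Big]\le CN\max_i\Big(\sum_jA_{ij}^2\Big)^{1/2}.\tag{8}
$$

Let $B$ be a set of $n$ sites, and let $v_1,\dots,v_D\in\mathbb R^B$ be orthonormal. Define the Hermitian operators

$$
X_{ab}=\frac1n\,\vec s(v_a)\cdot\vec s(v_b),\qquad\vec s(v)=\sum_iv(i)\vec s_i .
$$

**Lemma 1.** *In any state, let $\Gamma$ be the mean of the matrix $X$, and let $V$ be the sum of the variances of its entries. Then*

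$$
W(\Gamma)\ge{\rm tr}\,\Gamma-C\Big(V+\frac{D^{3/2}}{n\sqrt S}\Big)^{1/2}.
$$

*Proof.* Form $Y$ from $\vec z$ as $X$ is formed from $\vec s$, and let $\mathsf E$ be the mean over outcomes. The matrix $Y$ is a Gram matrix of vectors in $\mathbb R^3$, so $W(Y)={\rm tr}\,Y$. Also $\mathsf EY=\Gamma+I/(nS)$. Hence

$$
W(\Gamma)\ge{\rm tr}\,\Gamma-\sqrt3\,\mathsf E\|Y-\Gamma\|_2,\qquad \mathsf E\|Y-\Gamma\|_2^2\le\mathsf E\|Y\|_2^2-\|\Gamma\|_2^2 .
$$

Let $P$ be the projector on the span of the $v_a$. Then

$$
\|Y\|_2^2=n^{-2}\sum_{i,j,k,l}P_{ik}P_{jl}(\vec z_i\cdot\vec z_j)(\vec z_k\cdot\vec z_l).
$$

The same formula with $\vec s$ gives $\sum X_{ab}^2$, whose mean is $V+\|\Gamma\|_2^2$. Only terms with a repeated site differ, each by at most $CS^{-1/2}|P_{ik}P_{jl}|/n^2$. For $i=k$ or $j=l$, the sum of $|P_{ik}P_{jl}|$ is at most $D\cdot n\sqrt D$. For each other coincidence it is at most $\sum_i(\sum_k|P_{ik}|)^2\le nD$. ∎

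Suppose now that $\mathcal H$ contains $-t\sum_{i,j\in B}\xi_{ij}\vec s_i\cdot\vec s_j$, with independent standard Gaussian $\xi_{ij}$. Let $y$ be another independent standard Gaussian family that enters the couplings linearly. Assume that $F=\beta^{-1}\log{\rm Tr}\,e^{-\beta\mathcal H}$ satisfies $|\nabla_yF|\le\eta$ for all $\beta$. The $v_a$ may depend on all the disorder except $\xi$ and $y$.

**Lemma 2.** *Let $u=tn$ and $\Gamma=\langle X\rangle$, and let $\bar\Gamma$ be the average of $\Gamma$ over $y$. Then*

$$
[\|\Gamma-\bar\Gamma\|_2^2]\le8\Big(\frac{\eta\sqrt D}u\Big)^{2/3},\tag{9}
$$

$$
\sum_{a,b}[\langle X_{ab}^2\rangle-\Gamma_{ab}^2]\le C\Big(\frac{D^{5/2}\log 2n}{\kappa^2nu}\Big)^{1/2}.\tag{10}
$$

*Proof.* We work at finite $\beta$ and finally let $\beta\to\infty$ by bounded convergence. The variables $x_{ab}=v_a^{T}\xi v_b$ are standard Gaussian. They are independent of each other, of the rest of $\xi$ and of the other disorder. They enter $\mathcal H$ as $-u\sum x_{ab}X_{ab}$. Thus $F$ is convex in $x$, with

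$$
\nabla_xF=u\Gamma,\qquad\Delta_xF=u^2\sum\chi_{ab},
$$

where $\chi_{ab}$ is the susceptibility of $X_{ab}$. We have $\Gamma\ge0$ and ${\rm tr}\,\Gamma\le1$. The mean operator norm of $x$ is at most $2\sqrt D$ [16]. Integration by parts therefore gives

$$
[\Delta_xF]=[x\cdot\nabla_xF]\le[|x\cdot\nabla_xF|]\le2u\sqrt D.\tag{11}
$$

To prove (9), let $y'$ be an independent copy of $y$ and put $f=F(x,y)-F(x,y')$. Let $\tilde f$ be $f$ clipped to the interval from $-f_0$ to $f_0$. By convexity of $F$ and (11),

$$
[\mathbf 1_{|f|<f_0}|\nabla_xf|^2]=[\tilde f\,(x\cdot\nabla_xf-\Delta_xf)]\le8f_0u\sqrt D .
$$

By the Gaussian Poincaré inequality, $|f|\ge f_0$ has probability at most $2\eta^2/f_0^2$. Since $|\nabla_xf|\le2u$,

$$
2[\|\Gamma-\bar\Gamma\|_2^2]=u^{-2}[|\nabla_xf|^2]\le8f_0\sqrt D/u+8\eta^2/f_0^2 .
$$

The choice $f_0^3=\eta^2u/\sqrt D$ gives (9).

To prove (10), write ${\rm ad}_A$ for the commutator with $A$. The spectral representation and $w\coth w\le1+|w|$ give

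$$
\langle X_{ab}^2\rangle-\Gamma_{ab}^2\le\chi_{ab}/\beta+\tfrac12(\chi_{ab}\Theta_{ab})^{1/2},\qquad\Theta_{ab}=\|{\rm ad}_{X_{ab}}^2\mathcal H\|.\tag{12}
$$

Put $\theta_i=|v_a(i)|+|v_b(i)|$, so that $\sum\theta_i^2\le4$ and $\sum\theta_i\le2\sqrt n$. Let $M,M'$ be components of $\vec s(v_a)$ or $\vec s(v_b)$, and let $O=\vec s_i\cdot\vec s_j$. Then $\|M\|\le\sqrt n$, $\|{\rm ad}_MM'\|\le1/\kappa$, and

$$
\|{\rm ad}_MO\|\le C(\theta_i+\theta_j)/\kappa,\qquad\|{\rm ad}_{M'}{\rm ad}_MO\|\le C(\theta_i+\theta_j)^2/\kappa^2 .
$$

The Leibniz rule yields

$$
\Theta_{ab}\le\frac C{\kappa^2n^2}\sum_{i<j}|J_{ij}|\{n(\theta_i+\theta_j)^2+\sqrt n(\theta_i+\theta_j)\}\le\frac C{\kappa^2n}\max_{i\in B}\sum_j|J_{ij}| .
$$

Since $\sum_j\sigma_{ij}\le C$, each row sum has a bounded exponential moment. The mean of the maximum is thus at most $C\log2n$. Summing (12) and using the Cauchy–Schwarz inequality with (11) proves (10). ∎

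We now construct the hierarchy. Fix $\ell\ge1$, $\rho\ge2$, $\lambda_0>0$ and $7/2\le\bar\alpha<4$ such that

$$
\sigma_{ij}\ge\lambda_0\max(\ell,r_{ij})^{-\bar\alpha}.\tag{13}
$$

Put $\delta=(4-\bar\alpha)/10$. Let $\ell_0$ be the number of the form $L/2^j$ with $\ell\le\ell_0<2\ell$. Define lengths $\ell_0<\ell_1<\dots<L$ downward from $L$. The ratio $\rho_\nu=\ell_\nu/\ell_{\nu-1}$ is the smaller of $\ell_\nu/\ell_0$ and the largest power of two not exceeding $\rho\ell_\nu^\delta$. Then $\rho_\nu$ is nondecreasing in $\nu$, and $\rho_\nu\ge\rho\ell_\nu^\delta/2$ for $\nu\ge2$.

The blocks of level $\nu$ are the sets of sites in the half-open squares of the grid of mesh $\ell_\nu$. Each has between $\ell_\nu^2/4$ and $4\ell_\nu^2$ sites. Give each block $B$ of level $\nu\ge1$ an independent term

$$
-t_\nu\sum_{i,j\in B}\xi^B_{ij}\,\vec s_i\cdot\vec s_j,\qquad t_\nu=\tfrac14\lambda_0\ell_\nu^{-\bar\alpha}.\tag{14}
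$$

By (13), these terms contribute a variance of at most $\sigma_{ij}^2/4$ to each pair. Up to a constant, the tail therefore has the law of their sum plus an independent Gaussian remainder. We use this representation. Let $y_B$ collect the $\xi^{B'}$ of all blocks $B'$ that strictly contain $B$.

**Proposition.** *In each level-0 block $B$ choose at most four orthonormal vectors, depending on any of the disorder except $y_B$. Let $w_0=N^{-1}\sum_v[v^TGv]$, summed over all these vectors. Then, with $C=C(\alpha,\bar\alpha)$,*

$$
\frac{\sqrt3\,m_{\rm sg}}{\kappa^2}\ge w_0-C\ell^{-\delta/6}\Big\{\rho^{-1/6}+\rho^{3/2}(\lambda_0S^2)^{-1/4}+\rho^{3/2}S^{-1/4}\Big\}.\tag{15}
$$

*Proof.* Let $\bar G^B$ be the restriction of $G$ to $B$, averaged over $y_B$. To each block of level $\nu\ge1$ assign, measurably, three leading orthonormal eigenvectors of $\bar G^B$. They do not depend on $y_B$, so they satisfy $\sum_v[v^TGv]=[W(\bar G^B)]$.

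Fix a block $B$ of level $\nu\ge1$, and let the $v_a$ be the vectors assigned to its subblocks of level $\nu-1$. They depend on neither $\xi^B$ nor $y_B$. Since $|G_{ij}|\le1$, Lemma 2 applies with $y=y_B$ and

$$
D\le4\rho_\nu^2,\qquad u\ge\lambda_0\ell_\nu^{2-\bar\alpha}/16,\qquad\eta\le\Big(\sum_{\nu'>\nu}16t_{\nu'}^2\ell_{\nu'}^4\Big)^{1/2}\le C\lambda_0\ell_{\nu+1}^{2-\bar\alpha}.
$$

In particular $\eta\sqrt D/u\le C\rho_{\nu+1}^{3-\bar\alpha}$.

Apply Lemma 1 to the ground state averaged over $y_B$. For this state, $[V]$ is the sum of the left sides of (9) and (10). Eigenvalue interlacing gives $W(\bar G^B)\ge nW(\bar\Gamma)$. Therefore

$$
[W(\bar G^B)]\ge\sum_a[v_a^TGv_a]-Cn\varepsilon_\nu,
$$

$$
\varepsilon_\nu=\rho_{\nu+1}^{-1/6}+\Big(\frac{\rho_\nu^5\,\ell_\nu^{\bar\alpha-4}\log\ell_\nu}{\lambda_0S^2}\Big)^{1/4}+\frac{\rho_\nu^{3/2}}{\ell_\nu S^{1/4}} .
$$

At the top level the first term is absent and $\bar G^B=G$. Summing over blocks and levels gives $[W(G)]/N\ge w_0-C\sum_{\nu\ge1}\varepsilon_\nu$.

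Up to constants, the three terms of $\varepsilon_\nu$ are at most

$$
\rho^{-1/6}\ell_\nu^{-\delta/6},\qquad\rho^{5/4}(\lambda_0S^2)^{-1/4}\ell_\nu^{-\delta},\qquad\rho^{3/2}S^{-1/4}\ell_\nu^{-1/2}.
$$

As $\ell_\nu\ge2^\nu\ell$, the sums converge, and (6) gives (15). ∎

First, we prove the statements on Néel and ferromagnetic order. For Theorem 1 we use the known instability of magnetic order against a slowly decaying opposing exchange [17]. Rotate each spin about the $z$ axis by $\pm\varphi$ times its first coordinate, with $\varphi\in2\pi\mathbb Z/L$. The energy cannot decrease. Averaging over the two signs and using isotropy gives

$$
\sum_{i<j}\{1-\cos\varphi(i_1-j_1)\}[J_{ij}G_{ij}]\ge0 .
$$

Let $L\to\infty$ along any subsequence on which $[G_{0r}]$ converges for every $r$. The limit is $\int e^{ik\cdot r}\mu(dk)$ for a probability measure $\mu$, and $\varphi$ becomes a continuous parameter. Put $\psi(r)=\sigma_{0r}(1-\cos\varphi r_1)$.

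As $\varphi\to0$, the finite-range couplings contribute $O(\varphi^2)$ per site. By (8), the Gaussian tail contributes $O((\sum_r\psi(r)^2)^{1/2})$. Both are $o(\varphi^{\alpha-2})$. The shift $-\sigma_{ij}/R$ must therefore satisfy

$$
\sum_r\psi(r)\{1+(-1)^{r_1+r_2}\}\int e^{ik\cdot r}\mu(dk)\le o(\varphi^{\alpha-2}).\tag{16}
$$

The sum of $\psi$ is of exact order $\varphi^{\alpha-2}$, while the sum of $|\psi(r)-\psi(r')|$ over nearest neighbors is $o(\varphi^{\alpha-2})$. Hence the Fourier transform of $\psi/\sum\psi$ tends to zero at every $k\ne0$. Dividing (16) by $\sum\psi$ shows that $\mu$ has no atom at $0$ or $(\pi,\pi)$. The corresponding atoms at finite $L$ are $m_{\rm f}^2/\kappa^2$ and $m_{\rm st}^2/\kappa^2$. By weak convergence they tend to zero.

For the second part of Theorem 2 we use the gauge symmetry of the classical model [18]. Put $A_{ij}=|B|^{-1}\cos k\cdot(i-j)$ for $i,j$ in a common level-0 block $B$, and $A_{ij}=0$ otherwise. The Cauchy–Schwarz inequality gives $m(k)^2/\kappa^2\le N^{-1}\sum_{i,j} A_{ij}[G_{ij}]$. The variational principle and (7) then give, for $0<t\le1$,

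$$
\frac{m(k)^2}{\kappa^2}\le\frac4{\ell^2}+\frac2{tN}[\Phi(J+tA)-\Phi(J)]+\frac C{tS}.\tag{17}
$$

Generate $K$ by marking each bond with probability $|2p-1|\le1/2$. A marked bond gets the majority sign and an unmarked bond a fair sign. Choose an independent fair sign for each marked cluster, and denote by $\tau_i$ the sign at site $i$. Given the marks, the map $J_{ij}\to\tau_i\tau_jJ_{ij}$ preserves the law of $J$, and it preserves $\Phi$. We may thus replace $A_{ij}$ by $\tau_i\tau_jA_{ij}$ in (17).

Keep only the entries whose two sites lie in different clusters contained in the block. Marked bonds do not percolate [19]. The discarded entries therefore have mean absolute sum at most $N\zeta(\ell)$, where $\zeta(\ell)\to0$ as $\ell\to\infty$. Given the marks and $J$, the remaining block matrices $A'_B$ are independent and centered, with $\|A'_B\|_2\le1$.

Since $\Phi$ is convex, symmetrization and Jensen's inequality show that its mean does not decrease when $A'_B$ is replaced by $\sqrt{2\pi}\,g_BA'_B$, with independent standard Gaussian $g_B$. Given the $A'_B$, the perturbation of $J$ is now Gaussian, with covariance at most $C_\ell t^2$ times that of the tail. By convexity again, it raises $[\Phi]$ by no more than multiplying the tail by $(1+C_\ell t^2)^{1/2}$ does. This is at most $C_\ell t^2N$. We obtain, uniformly in $k$,

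$$
m(k)^2/\kappa^2\le4\ell^{-2}+2\zeta(\ell)+C_\ell t+C/(tS).
$$

Letting $S\to\infty$, then $t\to0$, then $\ell\to\infty$ proves the claim.

Next, we prove the lower bounds on the SG order parameter. In each case it remains to estimate $w_0$.

For (4), take $\ell=1$, $\bar\alpha=\max(\alpha,7/2)$ and $\lambda_0=\lambda/16$. A level-0 block has at most four sites, and the coordinate vectors give $w_0=1$. We may assume that $s=\min(S,\lambda S^2)\ge1$, since otherwise (4) is trivial. Then $\rho=2s^{3/20}$ in (15) gives (4). This completes Theorem 2.

For Theorem 3, take $\max(\alpha+1,7/2)<\bar\alpha<4$, $\lambda_0=\lambda/16$ and $\rho=2$. The Gaussian remainder still has enough variance for terms (14) on the level-0 blocks, with $t_0=\lambda(2\ell)^{-\alpha}/4$. Apply (9) to such a block with all $D=\ell^2$ coordinate vectors. Here $\eta\sqrt D/u\le C\ell^{1+\alpha-\bar\alpha}$. Writing $G^B$ for the restriction of $G$, we get from (6)

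$$
[W(\bar G^B)]\ge[W(G^B)]-C\ell^{2-(\bar\alpha-1-\alpha)/3}.
$$

Moreover $W(G^B)\ge\|G^B\|_2^2/{\rm tr}\,G^B=\|G^B\|_2^2/\ell^2$. Taking the three leading eigenvectors of $\bar G^B$ in the Proposition gives (5).

For Theorem 1, take $\bar\alpha=\max(\alpha,7/2)$, $\rho=2$ and $\ell=\varepsilon R$, with $0<\varepsilon\le1$ fixed. Since $\sigma_{ij}\ge(R+r_{ij})^{-\bar\alpha}$, condition (13) holds with $\lambda_0=(1+1/\varepsilon)^{-4}$. The error in (15) thus tends to zero as $R\to\infty$. By (8), the tail has mean norm at most $CNR^{-5/2}$. The optional shift obeys the same bound, so the estimates below hold with or without it.

In case (a) take $\ell=R$. The disorder-averaged ground state is invariant under translations and spin rotations. Evaluate the nearby pure Hamiltonian in this state. By the variational principle, its energy per site exceeds the minimum by

$$
e\le C(q+R^{-5/2}).
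$$

Hence $eR^2$ is as small as we wish when $q_0$ is small and $R$ is large.

On the ferromagnetic side, each nearest-neighbor singlet projector has mean at most $Ce$. The exchange of two spins at graph distance $r$ is a product of $2r-1$ nearest-neighbor exchanges. The triangle inequality therefore gives $1/4-[\langle\vec S_i\cdot\vec S_j\rangle]\le Cer_{ij}^2$. The constant vector on each block yields $\kappa^2w_0\ge1/4-CeR^2$. Since $1/(4\sqrt3)>0.14$, the bound follows.

On the antiferromagnetic side we use the following result [10, Corollary 1.3], which rests on the computer-assisted theorem of ref. [9]. Take any translation-invariant state of the $S=1/2$ square-lattice antiferromagnet with minimal energy density. After averaging over spin rotations, lattice symmetries and time reversal, its Bragg weight at $(\pi,\pi)$ is at least $0.00076$ per spin component. No other part of this paper uses this input.

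Let $\mu$ now be the measure with Fourier coefficients $(-1)^{r_1+r_2}[\langle\vec S_0\cdot\vec S_r\rangle]$. For each fixed $k_1>0$,

$$
\mu(|k|<k_1)\ge0.0022\tag{18}
$$

when $e$ is small and $L$ is large. Otherwise a weak limit of states would contradict the quoted result.

We bound the weight at intermediate wavelengths as follows; a related estimate is used in ref. [10]. Let $T_i=(-1)^{i_1+i_2}S_i^z$, and let $\mathcal L\ge0$ be the lattice Laplacian. For the pure antiferromagnet $\mathcal H_{\rm A}$ with ground energy $E_{\rm A}$, in the original units, Gaussian domination [7,8] states

$$
\mathcal H_{\rm A}-E_{\rm A}\ge(h,\mathcal LT)-\tfrac12(h,\mathcal Lh)\quad\text{for all real }h.\tag{19}
$$

Let $\Pi$ project on the modes with $k_0<|k|\le2k_0$. Its rank is at most $Ck_0^2N$. Measure $\Pi T$ with Kraus operators proportional to $\exp(-k_0|h-\Pi T|^2/4)$, where $h$ runs over the range of $\Pi$. The outcome is $\Pi T$ plus independent noise of variance $1/k_0$ per mode.

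On average, the measurement multiplies the matrix element between configurations $T$ and $T'$ by $\exp(-k_0|\Pi(T-T')|^2/8)$. It therefore raises the energy by at most $Ck_0^3N$. Apply (19) to each conditional state, with $h$ equal to the outcome, and average. This gives

$$
\tfrac12[\langle(\Pi T,\mathcal L\Pi T)\rangle]\le CN(e+k_0^3)+{\rm tr}(\Pi\mathcal L)/(2k_0).
$$

The eigenvalues of $\mathcal L$ on these modes are of order $k_0^2$, so

$$
\mu(k_0<|k|\le2k_0)\le C(e/k_0^2+k_0).
$$

Summing over dyadic shells and using (18), we find

$$
\mu(|k|\le1/(20R))\ge0.0022-C(eR^2+k_1)\ge0.002,
$$

when $k_1$ is chosen small first, and then $q_0$ and $1/R$. For such $k$, $\cos k\cdot(i-j)\ge0.98$ within a block. The staggered vector on each block therefore gives $\kappa^2w_0\ge0.00196$. Division by $\sqrt3$ leaves more than $10^{-3}$.

Cases (b) and (c) follow from one observation. Let $K^R$ be a part of $K$ of range $R$, with entries bounded by $C'/R^2$ and absolute row sums at most $4$. Suppose that within this range $K^R_{ij}$ depends only on the types of $i$ and $j$, with at most four types. Suppose also that

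$$
\sum_{i<j}[K^R_{ij}G_{ij}]\ge e_0N .\tag{20}
$$

In each level-0 block take the normalized indicator vectors of the types that occur. Let $P$ project on the span of all these vectors. Let $K'$ retain $K^R$ only between distinct blocks that lie entirely within range of each other. This changes the sum in (20) by at most $CC'\varepsilon N$. Since $K'=PK'P$ and $\|K'\|\le4$, we have $\sum_{i<j}K'_{ij}G_{ij}\le2\,{\rm tr}\,PG$. Hence

$$
w_0\ge e_0/2-CC'\varepsilon.\tag{21}
$$

In case (b), $K^R$ is the spread-out coupling, and the type of a site consists of $\omega_i$ and its sublattice. Each site has $2R(R+1)$ neighbors. For $c\ge1/2$, use the trial state in which the sites with $\omega_i=+1$ point up. For $c\le1/2$, put the sites with $\omega_i=-1$ in the Néel pattern. Leave the other spins maximally mixed. The mean energy of $K^R$ in this state is at most $-N/12$, so (20) holds with $e_0=1/13$ for large $R$. With $\varepsilon$ small, (21) gives $w_0\ge1/30$, and the bound $0.01$ follows.

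In case (c), fix an integer $\ell_{\rm d}\ge200/\varepsilon_0$. Call a site covered if it lies in an $\ell_{\rm d}\times\ell_{\rm d}$ square with only ferromagnetic bonds. Let $p_{\rm d}>0$ be the probability of this event. Select a covered site if at most $8p_{\rm d}R^2$ covered sites lie within distance $R$ of it. Put $K^R_{ij}=\varepsilon_0/(8p_{\rm d}R^2)$ for selected pairs with $r_{ij}\le R$. The row sums are then at most $\varepsilon_0$. By the law of large numbers, the fraction of covered sites that are selected tends to one as $R\to\infty$.

As a trial state, take a ground state of the nearest-neighbor model and reset all covered spins to point up. Bonds inside the ferromagnetic squares do not rise in energy. Along each row or column these bonds form runs of at least $\ell_{\rm d}$ sites. The other affected bonds therefore cost at most $8p_{\rm d}N/\ell_{\rm d}$ on average. The term $K^R$ gains $(1+o(1))\varepsilon_0p_{\rm d}N/12$. Thus (20) holds with $e_0=\varepsilon_0p_{\rm d}/25$ for large $R$. Choosing $\varepsilon$ small in (21), and then $R$ large, completes the proof of Theorem 1.

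In summary, ground-state SG order is proved, without extrapolation, for frustrated two-dimensional Heisenberg models with a weak Gaussian tail. The result covers all three models of ref. [1] at every concentration for large $S$, and near both pure limits for $S=1/2$. It also covers both spread-out $S=1/2$ site-random models at every concentration.

The strictly nearest-neighbor problem and the location of its Néel boundaries remain open. For $S=1/2$ nearest-neighbor backgrounds at intermediate concentrations, we obtain only the criterion (5) and case (c), whose added coupling is tailored to rare regions. In Theorem 1 the vanishing of $m_{\rm st}$ and $m_{\rm f}$ relies on the shift, and incommensurate order is not excluded. The thresholds on $R$ and $S$ have not been evaluated numerically.
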